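\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\O}{\mathrm{O}}
\newcommand{\op}[1]{\textsc{#1}}

\title{Stack-Like Heaps on a Fixed Schedule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haeupler, Hlad\'ik, Rozho\v{n} and Tarjan constructed a heap that has the
amortized stack-like bound, constant-time decrease-key, and insertion in time
$\O(\log^{*(k)} n)$ for any fixed $k$. We give a simpler proof of their
theorem in its full, deque-like form.

The heap is divided into layers, and we rebuild the first few layers at times
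fixed in advance. This one rule replaces the machinery for passing items
between layers. The resulting heap also allows insertion at any place in its
list.
\end{abstract}

\section{Introduction}

This paper gives a short construction of a heap in which recently inserted
items are cheap to delete and any key can be decreased in constant time. The
existence of such a heap, with an almost constant insertion time, is the main
theorem of Haeupler, Hlad\'ik, Rozho\v{n} and Tarjan~\cite{HHRT}. We reprove
it using only Fibonacci heaps as a black box.

\subsection{Stack-like heaps}

A heap stores items with keys under the operations \op{insert},
\op{decrease-key} and \op{delete-min}. List its $n$ items from newest to
oldest, and let $s_x$ be the position of $x$ in this list. The heap is
\emph{stack-like} if deleting $x$ takes amortized time $\O(\log s_x)$. It is
\emph{deque-like} if the same holds with $s_x$ replaced by
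\[
  d_x=\min(s_x,\;n+1-s_x),
\]
the position of $x$ counted from the nearer end.

Elmasry~\cite{Elm} built a stack-like heap, and Elmasry, Farzan and
Iacono~\cite{EFI} a deque-like one. Neither has a fast \op{decrease-key}. That
was first achieved in~\cite{HHRT}, at the price of a slowly growing overhead.
To state it, let $\log^{*(0)}=\log$ be the binary logarithm, and let
$\log^{*(k+1)} n$ be the least number of applications of $\log^{*(k)}$ that
bring $n$ to at most $1$. Throughout, $\O(g)$ stands for $\O(1+g)$.

\subsection{Our results}

We prove the following theorem. Items 1--3 are Theorem~3.3 of~\cite{HHRT}.
Item~4 is a small addition that shortens the proof.

\begin{theorem}\label{thm:main}
Fix an integer $k\ge1$. In the comparison model, one can maintain a list of
keyed items with the following amortized costs, where $n$ is the current length
of the list.
\begin{enumerate}
\item \op{find-min}, \op{decrease-key}, and the list operations \op{first},
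  \op{last}, \op{next} and \op{prev} cost $\O(1)$.
\item \op{push-left} and \op{push-right}, which add an item at an end of the
  list, cost $\O(\log^{*(k)}n)$.
\item \op{delete} and \op{increase-key} on an item $x$ cost
  $\O(\log d_x+\log^{*(k)}n)$.
\item Inserting an item $x$ next to any given item costs
  $\O(\log d_x+\log^{*(k)}n)$.
\end{enumerate}
\end{theorem}

The stack-like heap of \cite[Theorem~1.5]{HHRT} follows by inserting only with
\op{push-left}. A deletion that shortens the list from $n$ to $n-1$ charges
its additive term to the latest insertion that lengthened the list from $n-1$
to $n$. Then \op{delete-min} costs $\O(\log s_x)$.

As in~\cite{HHRT}, the constants depend on $k$, and we do not obtain
constant-time insertion. That paper also proves, independently of its heap,
that six working-set properties are equivalent. For completeness,
Section~\ref{sec:ws} condenses that argument into one inequality.

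\subsection{More related work}

We take from~\cite{HHRT} the layout of the heap: layers of rapidly growing
size, each cut into bundles whose minima are stored in a previously constructed
heap. We also use their passage from one end to two by splitting the list into
halves. A similar layout appears in Gabow's split-findmin structure~\cite{Gab};
see Pettie~\cite{Pet}. What is new here is how the layers are maintained, and
the simpler induction that this allows.

Rebuilding levels according to a counter is an old idea. It is used in the
logarithmic method of Bentley and Saxe~\cite{BS}, in hierarchical oblivious
RAM~\cite{GO}, and in oblivious priority queues (see, e.g.,~\cite{TV}). We also
use global rebuilding~\cite{Ove}.

For the weaker working-set property of Iacono~\cite{Iac}, heaps with fast
\op{decrease-key} are known on the word RAM~\cite{HHRTT} and, with an
inverse-Ackermann cost, on pointer machines~\cite{HIRR}. Rutschmann~\cite{Rut}
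obtains a bound stronger than the stack-like one, without fast
\op{decrease-key}.

\section{Technical Overview}

\paragraph{The layout.}
Suppose we have a stack-like heap with some additive overhead. If we store in
it the minima of bundles of $a$ consecutive items, and the overhead is $\O(a)$,
then loading it costs only constant time per item. Deleting an item now
requires a scan of its bundle. This is affordable when at least $2^a$ items
precede it. So we cut the list into layers, with small bundles near the front
and larger ones further back. The new overhead is the number of layers.

\paragraph{The difficulty.}
Insertions and deletions change the number of items that precede a layer, so
items must move between layers. In~\cite{HHRT}, a layer that is too large sends
its \emph{last} items to the next layer, and one that is too small receives
items at its back. Every layer must therefore be fast at both ends, and every
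step of the induction must produce a deque-like heap. The transfers go through
an intermediate structure, the quartermaster, which has batch operations and
its own potential function. A further argument bounds the number of items moved
by the two repair procedures.

\paragraph{Resets.}
We instead give layer $i$ a period $w_i$. After every $w_i$ insertions and
deletions, we empty the first $i$ layers and refill them with the first $2w_i$
items of the list. Any surplus goes to the \emph{front} of layer $i+1$, and any
shortfall is taken from there. Between two such resets, the number of items in
the first $i$ layers moves by at most $w_i$, which gives the size invariant. A
reset takes $\O(w_i)$ time, which gives the amortized bound. Resets work only
at the fronts of layers, so the induction concerns only stack-like heaps. The
second end of the list is handled once, outside the induction.

\section{A stack-like heap from periodic resets}\label{sec:heap}

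Section~\ref{sec:ind} states the inductive lemma and derives
Theorem~\ref{thm:main} from it. Section~\ref{sec:ds} describes the data
structure for the lemma, and Section~\ref{sec:an} analyzes it. Items are
accessed through pointers, and keys are only compared and copied. Amortized
bounds refer to sequences of operations on an initially empty structure.

\subsection{Main inductive lemma}\label{sec:ind}

A \emph{list heap} stores a doubly linked list of keyed items. It supports
\op{find-min}, \op{decrease-key}, deletion of a given item, and insertion at
the front or directly after a given item. Insertions and deletions are called
\emph{updates}. The \emph{depth} $s_x$ of $x$ is its position in the list,
starting from $1$. For an update of $x$, we measure $s_x$, $d_x$ and $n$ while
$x$ is in the list.

For integers $m\ge2$, define
\[
  f_0(m)=\lceil m/2\rceil,\qquad
  f_{j+1}(m)=\text{the number of applications of $f_j$ that take $m$ to $1$}.
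\]
By induction, $1\le f_j(m)<m$, so these functions are well defined, and they
are nondecreasing. We have $f_1(m)=\lceil\log m\rceil$. For an integer $y$, the
conditions $\lceil\log z\rceil\le y$ and $\log z\le y$ are equivalent. Hence
$f_2=\log^*$, and $f_{k+1}=\log^{*(k)}$ for all $k\ge1$. For fixed $j$, the
values up to $m$ can be tabulated in $\O(m)$ time from
$f_{j+1}(m)=1+f_{j+1}(f_j(m))$ and $f_{j+1}(1)=0$.

\begin{definition}
For $j\ge0$ and $m\ge2$, a \emph{$(j,m)$-heap} is a list heap for at most
$3\cdot2^m$ items with the following costs. Setting it up empty takes $\O(2^m)$
time, \op{find-min} and \op{decrease-key} take $\O(1)$ amortized time, and an
update of $x$ takes $\O(\log s_x+f_j(m))$ amortized time. The constants may
depend on $j$ but not on $m$.
\end{definition}

\begin{lemma}\label{lem:step}
If $(j,m)$-heaps exist for all $m\ge2$, then so do $(j+1,m)$-heaps.
\end{lemma}

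The induction starts from Fibonacci heaps~\cite{FT}. These support insertion,
\op{find-min} and \op{decrease-key} in $\O(1)$ amortized time, and deletion of
any given item in $\O(\log n)$ amortized time. For $n\le3\cdot2^m$ we have
$\log n=\O(f_0(m))$. So a Fibonacci heap together with a linked list is a
$(0,m)$-heap.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:step}, $(k+1,m)$-heaps exist for all $m\ge2$. We keep the
items in a doubly linked list, which answers the four list operations. A push
is an insertion with $d_x=1$, and \op{increase-key} is a deletion followed by
an insertion at the same place. It remains to implement updates,
\op{decrease-key} and \op{find-min}.

Divide time into epochs. An epoch that begins with $N$ items lasts for
$\lfloor N/4\rfloor+1$ updates. At its start, take the least $m\ge2$ with
$2^m\ge N$ and set up two new $(k+1,m)$-heaps. Load the first
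$\lfloor N/2\rfloor$ items into one and the rest into the other, by insertions
at the front, working from the middle outwards. The fronts of the two heaps are
then the two ends of the list. Each item records which heap holds it. We pass
each update and \op{decrease-key} to the appropriate heap; an insertion at the
boundary may go to either. To answer \op{find-min}, we compare the two minima.

At most $N/4$ updates of the epoch precede an update of $x$. So the heap
holding $x$ has at most $(N+1)/2+N/4+1=3(N+2)/4$ items, which is within its
capacity. The other heap has at least $(N-2)/4$ items. Thus the position of $x$
from one end of the list is its depth $s\le3(N+2)/4$ in its heap, and its
position from the other end is at least $(N+2)/4$. It follows that
$s\le3d_x$, and the update costs $\O(\log d_x+f_{k+1}(m))$.

Starting the epoch costs $\O((N+1)f_{k+1}(m))$. We charge this to the
$\Omega(N+1)$ updates of the preceding epoch; the first epoch starts in
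constant time. Throughout both epochs, $n+1=\Theta(N+1)$. Hence $m\le n$ unless
$N$ is bounded by a constant, and so $f_{k+1}(m)=\O(\log^{*(k)}n)$.
\end{proof}

\subsection{Layers, bundles, and resets}\label{sec:ds}

We now build the $(j+1,m)$-heap of Lemma~\ref{lem:step}. Let $t=f_{j+1}(m)$.
Iterating $f_j$ from $m$ gives integers
\[
  1=a_0<a_1<\dots<a_t=m,\qquad a_{i-1}=f_j(a_i).
\]
Put $w_i=2^{a_i}$. Each $w_{i+1}$ is a multiple of $2w_i$.

\paragraph{Data structure.}
The list is cut, from front to back, into \emph{layers} $1,\dots,t$, which may
be empty. Layer $i$ is cut into \emph{bundles}, which are nonempty runs of at
most $a_{i-1}$ consecutive items. A bundle records its first and last item and
an item of minimum key. That minimum is the key of the bundle. The bundles of
layer $i$, in list order, are the items of a $(j,a_i)$-heap $H_i$. Every item
points to its bundle, and every bundle to its heap. We also keep a pointer to
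an overall minimum.

Setting up the empty structure takes $\O(w_1+\dots+w_t)=\O(2^m)$ time. Since
$f_j(a_i)=a_{i-1}$, the amortized cost of forming and inserting, or of
deleting, a bundle at depth $s$ in $H_i$ is
\begin{equation}\label{eq:bundle}
  \O(\log s+a_{i-1}).
\end{equation}
This includes a scan of the bundle to set its pointers and find its minimum.

\paragraph{Heap operations.}
\begin{itemize}
\item \op{find-min} returns the stored minimum.
\item \op{decrease-key} changes the key of $x$. If the new key is below that of
  its bundle, then $x$ becomes the bundle's minimum and we decrease the
  bundle's key in its heap. One more comparison maintains the overall minimum.
\item An item inserted at the front becomes a one-item bundle at the front of
  $H_1$.
\item Any other update concerns one bundle $B$, in some layer $i$. This is the
  bundle of the deleted item, or of the item after which we insert. Delete $B$
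  from $H_i$ and apply the update to its items. At most $a_{i-1}+1$ items
  result. Cut them into zero, one or two bundles, and insert these into $H_i$
  where $B$ was.
\end{itemize}
Every update ends with two more steps. If it is the $u$-th update, we run
$\op{reset}(i)$ for the largest $i\in\{1,\dots,t-1\}$ such that $w_i$ divides
$u$, if there is one. Then we recompute the overall minimum by calling
\op{find-min} on $H_1,\dots,H_t$.

\paragraph{The procedure $\op{reset}(i)$.}
\begin{enumerate}
\item Empty layers $1,\dots,i$ by repeatedly deleting their front bundles. Then
  delete front bundles of layer $i+1$ until that layer is empty or at least
  $2w_i$ items are out in total.
\item Assign each item $x$ taken out to the first layer $h\le i$ with
  $s_x\le2w_h$. If there is none, assign it to layer $i+1$.
\item For each $h\le i+1$, cut the items assigned to layer $h$ into bundles of
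  size $a_{h-1}$, of which at most one may be smaller. Insert them at the front
  of $H_h$, last bundle first.
\end{enumerate}
The items taken out form a prefix of the list, and the assigned layer is
nondecreasing in the depth. So a reset preserves the order of the list and only
redraws the layers and bundles.

\subsection{The size invariant and the running time}\label{sec:an}

Let $p_i$ be the number of items in layers $1,\dots,i$.

\begin{claim}[Size invariant]\label{cl:size}
Except in the middle of a reset, the following holds for all $1\le i\le t$:
we have $p_i\le3w_i$, and either $p_i\ge w_i$ or $p_i=n$.
\end{claim}

\begin{proof}
We use downward induction on $i$. For $i=t$ we have $p_t=n\le3w_t$. Let $i<t$,
and consider a call $\op{reset}(h)$.

If $h<i$, the call involves only the first $i$ layers and does not change
$p_i$. If $h\ge i$, it leaves $p_i=\min(2w_i,n)$, because its first step takes
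out at least $2w_h$ items or all of them. Indeed, if it takes out fewer than
$2w_h$, then it empties layer $h+1$. So $p_{h+1}<2w_h\le w_{h+1}$ before the
call, and $p_{h+1}=n$ by the induction hypothesis.

Thus $p_i=\min(2w_i,n)$ at the start and after the reset that ends every
$w_i$-th update. Until the next such reset, $p_i$ is changed only by $w_i$
updates, each of which changes it by at most one. If it starts this period at
$2w_i$, it stays between $w_i$ and $3w_i$. Otherwise it starts at $n<2w_i$, and
the later layers are empty. They remain empty, since an insertion goes to layer
$1$ or to a nonempty layer. So $p_i=n\le3w_i$ throughout the period.
\end{proof}

In particular, $H_i$ never holds more than its capacity of $3w_i$ bundles.
Bundles are nonempty, and within an update or a reset, deletions from $H_i$
precede insertions.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
The operations \op{find-min} and \op{decrease-key} take constant time plus at
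most one \op{decrease-key} in some $H_i$. We must show that an update of $x$
costs $\O(\log s_x+t)$.

\emph{The update itself.} Suppose it takes place in layer $i$. It deletes or
inserts at most three bundles, at depth at most $s_x+1$ in $H_i$. By
\eqref{eq:bundle}, this costs $\O(\log s_x+a_{i-1})$. If $i=1$, then
$a_{i-1}=1$. If $i>1$, then layer $i$ is nonempty, and Claim~\ref{cl:size}
gives $s_x>p_{i-1}\ge2^{a_{i-1}}$. In both cases the cost is $\O(\log s_x)$.
Advancing a counter modulo $w_h$ for each layer $h$, and recomputing the
overall minimum, adds $\O(t)$.

\emph{The resets.} Deleting a front bundle of $H_h$ costs $\O(a_{h-1})$. We
charge this to the insertion of that bundle, which does not change the bound
\eqref{eq:bundle}.

Now consider the rest of $\op{reset}(i)$. At most $3w_i$ items are taken out:
the first $i$ layers hold at most that many, and if any bundle is taken from
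layer $i+1$, the total stays below $2w_i+a_i\le3w_i$. One walk over these items
assigns them to layers. A layer $h$ that receives $r$ items gets at most
$r/a_{h-1}+1$ new bundles, each inserted at depth $1$. By \eqref{eq:bundle},
these cost $\O(r+a_{h-1})$. The reset therefore costs
\[
  \O(w_i+a_0+\dots+a_i)=\O(w_i),
\]
since $a_0+\dots+a_i\le w_0+\dots+w_i\le2w_i$. Of the first $u$ updates, at
most $u/w_i$ call $\op{reset}(i)$. Summing over $i$, their resets cost
$\O(tu)$ in total, or $\O(t)$ per update.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Equivalence of the working-set properties}\label{sec:ws}

This section is independent of Section~\ref{sec:heap} and claims no new idea.
The count below is the one that \cite[Section~4.3]{HHRT} uses to compare the
working-set bound with the logarithm of the heap size. We note that it also
replaces both charging arguments in their proof of the equivalence. A
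quantitative form of the equivalence between the regular and strong properties
appears in \cite[Section~3.8]{Bol}.

Fix a sequence of heap operations. An item is \emph{present} during the
operations that follow its insertion, up to and including its deletion. For
each item $x$ that is deleted, define:
\begin{itemize}
\item $\ell_x$, the number of operations during which $x$ is present
  (\emph{regular});
\item $\tau_x$, $\iota_x$ and $\delta_x$, the numbers of distinct items
  operated on, of insertions, and of deletions, from the insertion of $x$ to
  its deletion inclusive (\emph{touched-items}, \emph{insert-only},
  \emph{delete-only});
\item $\sigma_x$, the largest number of items no older than $x$ that are
  present together during an operation at which $x$ is present
  (\emph{strong});
\item $\tilde\sigma_x$, defined like $\sigma_x$ but counting only items that
  are eventually deleted (\emph{strict}).
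\end{itemize}
Each quantity defines a working-set property, which says that the amortized
cost of deleting $x$ is at most a constant times its logarithm.

\begin{theorem}[{\cite[Theorem~1.3]{HHRT}}]
A heap with any one of the six properties has all of them, after $\O(1)$ is
added to the amortized cost of each operation.
\end{theorem}

\begin{proof}
We have $\tilde\sigma_x\le\sigma_x\le\iota_x\le\tau_x\le\ell_x$ and
$\delta_x\le\tau_x$. So it suffices to prove, for $\rho=\tilde\sigma$ and for
$\rho=\delta$, that
\[
  \sum_x\log\ell_x\le3\sum_x\log\rho_x+2M,
\]
where $M$ is arbitrary and $x$ ranges over the items deleted within the first
$M$ operations.

During any one operation, at most $r$ items with $\rho_x=r$ are present. For
$\tilde\sigma$, the oldest of them counts them all. For $\delta$, the last of
them to be deleted counts them all. Hence $\sum_{x:\,\rho_x=r}\ell_x\le rM$.
Now sum the inequality $\log\ell_x\le3\log\rho_x+\ell_x/\rho_x^3$ over $x$.
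The last terms add up to at most $M\sum_{r\ge1}r^{-2}\le2M$.
\end{proof}

\end{document}
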